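# A short proof of the Launois–Lenagan theorem on automorphisms of quantum matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Launois and Lenagan proved that, when $q$ is not a root of unity, the automorphism group of the algebra of $3\times3$ quantum matrices is generated by the torus automorphisms and the transpose. Yakimov extended this to all square sizes using his rigidity theorem for completed quantum tori. We give a short elementary proof for all sizes $m,n\ge2$ and all fields. It rests on one inequality for degree functions.

## 1. Introduction

Let $\mathbb K$ be a field, let $q\in\mathbb K^*$ not be a root of unity, and let $m,n\ge2$. A *cell* is a pair $(i,j)$ with $1\le i\le m$ and $1\le j\le n$. For cells $u,v$, write $u\to v$ if $u$ is strictly to the left of $v$ in the same row, or strictly above $v$ in the same column.

The algebra of quantum matrices $R=\mathcal O_q(M_{m,n})$ has one generator $Y_u$ for each cell, and relations

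$$Y_uY_v=qY_vY_u\qquad(u\to v),\tag{1}$$

$$Y_{il}Y_{kj}=Y_{kj}Y_{il},\qquad Y_{ij}Y_{kl}-Y_{kl}Y_{ij}=(q-q^{-1})Y_{il}Y_{kj}\qquad(i<k,\ j<l).\tag{2}$$

The *torus automorphisms* $Y_{ij}\mapsto r_ic_jY_{ij}$, with $r_i,c_j\in\mathbb K^*$, form a group $\mathcal H\cong(\mathbb K^*)^{m+n-1}$. If $m=n$, there is also the transpose automorphism $\tau:Y_{ij}\mapsto Y_{ji}$.

**Theorem.** *The group of $\mathbb K$-algebra automorphisms of $R$ is $\mathcal H\rtimes\langle\tau\rangle$ if $m=n$, and $\mathcal H$ if $m\ne n$.*

The case $m=n=3$ is the main theorem of [LL2].

### Previous proofs

Alev and Chamarie [AC] proved the case $m=n=2$. Launois and Lenagan [LL1] proved the case $m\neq n$ and conjectured the general square case.

The earlier proofs that cover $m=n=3$ all have two stages. They first reduce to *unipotent* automorphisms, those with $\sigma(Y_u)=Y_u+(\text{terms of degree}\ge2)$, and then show that these are trivial.

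- Launois and Lenagan [LL2] make the reduction using the classification of height one prime ideals and the nonsquare case. They use the classification of derivations to show that unipotent automorphisms fix the normal elements. They finish with computations special to size $3$.
- Yakimov [Y1] proves the theorem for all $m=n$. He uses the reduction and the result on normal elements from [LL2], Cauchon's deleting derivations, and his rigidity theorem for completed quantum tori [Y2].
- Goodearl and Yakimov [GY] treat square and rectangular matrices uniformly. They combine the same rigidity theorem with noncommutative unique factorization and quantum cluster structures.
- Jin [J] determines the graded automorphisms of multiparameter square quantum matrices by direct calculation. He passes to the full automorphism group by citing [GY].

### What is new

The theorem is known, and the contribution here is its proof. The key statement is Proposition 2:

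> If a generator $Y_p$ on the border of the matrix, other than $Y_{1n}$ and $Y_{m1}$, occurs in the linear part of $x\in R$, then $\delta(Y_p)\le\delta(x)$ for every degree function $\delta$ on $R$.

Taking $\delta=\deg\circ\,\sigma$ for a suitable grading shows that an arbitrary automorphism $\sigma$ sends $Y_p$ into $\mathbb K+\mathbb KY_u$ for some cell $u$. The defining relations then finish the proof.

There is no reduction to unipotent automorphisms. We use no completions, prime ideals, derivations or unique factorization, no description of the centre or the normal elements, and no earlier result on automorphisms. The only outside inputs are the two textbook facts in Section 2.

Some ingredients are borrowed. Placing $R$ inside a quantum torus generated by minors goes back to Cauchon [C], and Yakimov [Y1] applied it to this problem. Lemma 1 is a concrete form of facts familiar from quantum cluster algebras ([BZ], [GY, §2]), and we prove it directly. The elimination in Proposition 2 is the Dedekind–Artin argument for independence of characters. Valuations on quantum algebras have been studied before, for example by Artamonov [A]. Relation (5) below is also used in [J] to pass from border generators to interior ones.

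## 2. Standard facts

**(F1)** *$R$ is a noetherian domain, and the lexicographically ordered monomials in the $Y_u$ form a basis* [BG, Chapter I.2].

In particular, $R$ has a skew field of fractions.

The relations are homogeneous for the $\mathbb Z^m\times\mathbb Z^n$-grading in which $Y_{ij}$ has *weight* $(e_i,e_j)$. The word *homogeneous* will refer to this grading, and *total degree* to the grading in which every generator has degree $1$. If a nonzero product $xy$ is homogeneous, then so are $x$ and $y$: order the weights lexicographically and compare highest and lowest components.

The weight space containing $Y_p$ is $\mathbb KY_p$. We say that $Y_p$ *occurs* in $x$ if the component of $x$ in this space is nonzero.

For sets $I=\{i_1<\dots<i_t\}$ of rows and $J=\{j_1<\dots<j_t\}$ of columns, the quantum minor is

$$[I|J]=\sum_{w\in S_t}(-q)^{\ell(w)}\,Y_{i_1j_{w(1)}}\cdots Y_{i_tj_{w(t)}},$$

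where $\ell(w)$ is the number of inversions of $w$. It is homogeneous, and it is nonzero by (F1).

For an interval $I$, put $s_I(i)=-1$, $0$ or $1$ according as $i<\min I$, $i\in I$ or $i>\max I$.

**(F2)** *If $I$ and $J$ are intervals and $|s_I(i)+s_J(j)|\le1$, then*

$$[I|J]\,Y_{ij}=q^{\,s_I(i)+s_J(j)}\,Y_{ij}\,[I|J].$$

For $i\in I$ and $j\in J$, this is the centrality of the quantum determinant. For $i\notin I$ and $j\notin J$, the generator $Y_{ij}$ commutes with every entry of the minor, by (2). The other cases come from [PW, Lemma 4.5.1]. In our conventions, each case of (F2) is an instance of [G, (3.2) or (3.3)] in which the correction terms are absent.

## 3. The initial minors

For a cell $v=(k,l)$, put $t=\min(k,l)$ and define

$$X_v=[k-t+1,\dots,k\mid l-t+1,\dots,l],\qquad D_v=\{(k-r,\,l-r):0\le r<t\}.$$

Thus $X_v$ is the largest minor on consecutive rows and columns with lower right corner $v$, and $D_v$ is its diagonal. If $v$ is in the first row or column, then $X_v=Y_v$.

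Call $v$ and $X_v$ *inner* if $k<m$ and $l<n$. For example, when $m=n=3$,

$$(X_{kl})=\begin{pmatrix}Y_{11}&Y_{12}&Y_{13}\\ Y_{21}&[12|12]&[12|23]\\ Y_{31}&[23|12]&[123|123]\end{pmatrix},$$

and the inner minors form the upper left $2\times2$ block.

For cells $u,v$, let $\langle u,v\rangle$ be $1$ if $u\to v$, $-1$ if $v\to u$, and $0$ otherwise. Extend this antisymmetric pairing to sets of cells by summing over their elements.

For a family $a=(a_v)$ of nonnegative integers indexed by the cells, put

$$X^a=\prod_vX_v^{a_v},\qquad \chi_a(u)=q^{\sum_va_v\langle D_v,D_u\rangle},$$

with the product taken in lexicographic order. Let $A\subseteq R$ be the linear span of the monomials $X^a$.

**Lemma 1.**

(a) *For all cells $u,v$ we have $X_vX_u=q^{\langle D_v,D_u\rangle}X_uX_v$. Hence $A$ is a subalgebra, and $X^aX_u=\chi_a(u)X_uX^a$.*

(b) *If $\chi_a=\chi_b$, then $a_v=b_v$ for every inner cell $v$.*

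(c) *For each $x\in R$ there is a monomial $M$ in the inner minors such that $Mx\in A$.*

*Proof.* Let $v=(k,l)$ and $X_v=[I|J]$. One of $I,J$ contains $1$, so $s_I(i)$ and $s_J(j)$ are never both $-1$. Writing $\mathbf 1$ for an indicator, we claim that every cell $(i,j)$ satisfies

$$\langle D_v,(i,j)\rangle=s_I(i)+s_J(j)-2\cdot\mathbf 1_{i>k}\,\mathbf 1_{j>l}.\tag{3}$$

There are three cases.

- If $i\in I$ and $j\in J$, then either $(i,j)\in D_v$, or the cells of $D_v$ in row $i$ and in column $j$ contribute opposite signs. Both sides are $0$.
- If exactly one of $i\in I$, $j\in J$ holds, then exactly one cell of $D_v$ contributes. It contributes $s_J(j)$ or $s_I(i)$, respectively.
- If neither holds, both sides are $0$.

(a) By antisymmetry, we may assume that the row index of $u$ is at most $k$. Then every entry $Y_{ij}$ of $X_u=[I'|J']$ has $i\le k$, so (F2) applies to $X_v$ and $Y_{ij}$. Each term of $X_u$ uses each row in $I'$ and each column in $J'$ once. Hence $X_vX_u=q^eX_uX_v$, where

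$$e=\sum_{i\in I'}s_I(i)+\sum_{j\in J'}s_J(j).$$

Summing (3) over $D_u$ gives $e=\langle D_v,D_u\rangle$.

(b) For a cell $w$, put $\Phi(w)=\sum_v(a_v-b_v)\langle D_v,w\rangle\in\mathbb Z$. Since $q$ is not a root of unity, the hypothesis says that $\sum_{w\in D_u}\Phi(w)=0$ for every $u$. Induction along each diagonal gives $\Phi=0$.

Let $(i,j)$ be inner, and substitute (3) into the mixed difference

$$\Phi(i,j)-\Phi(i+1,j)-\Phi(i,j+1)+\Phi(i+1,j+1).$$

The terms $s_I$ and $s_J$ cancel, because each depends on one coordinate only. The last term of (3) contributes only for $v=(i,j)$. So the mixed difference equals $-2(a_{ij}-b_{ij})$, and therefore $a_{ij}=b_{ij}$.

(c) In the skew field of fractions of $R$, consider the elements $M^{-1}f$, where $f\in A$ and $M$ is a monomial in the inner minors. By (a), they form a subalgebra $B$. It suffices to show that $Y_{kl}\in B$, which we do by induction on $k+l$.

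If $k=1$ or $l=1$, then $Y_{kl}=X_{kl}$. Otherwise, the definition of a quantum minor gives

$$X_{kl}=X_{k-1,l-1}Y_{kl}+z,$$

where $z$ is a polynomial in generators $Y_{ij}$ with $i+j<k+l$. Since $z\in B$ and $X_{k-1,l-1}$ is inner, we get $Y_{kl}\in B$. $\square$

## 4. The degree inequality

A *degree function* on $R$ is a map $\delta:R\setminus\{0\}\to\mathbb Z_{\ge0}$, extended by $\delta(0)=-\infty$, such that

$$\delta(xy)=\delta(x)+\delta(y),\qquad\delta(x+y)\le\max\{\delta(x),\delta(y)\}.$$

Nonzero scalars have degree $0$, because they are units.

A *border cell* is a cell in the first or last row or column, other than the two corners $(1,n)$ and $(m,1)$.

**Proposition 2.** *Let $\delta$ be a degree function on $R$ and let $p$ be a border cell. If $Y_p$ occurs in $x\in R$, then $\delta(Y_p)\le\delta(x)$.*

*Proof.* By (1) and (2), the half-turn $Y_{ij}\mapsto Y_{m+1-i,\,n+1-j}$ defines an anti-automorphism of $R$. Composing $\delta$ with it gives another degree function. So we may assume that $p$ is in the first row or column. Then $p$ is inner and $Y_p=X_p$.

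Choose $M$ as in Lemma 1(c). Then $MY_p$ is a nonzero scalar multiple of a monomial $X^b$ with $b$ supported on the inner cells. Call an element $f\in A$ *good* if

- $\delta(f)\le\delta(Mx)$, and
- the component of $f$ with the same weight as $X^b$ is a nonzero scalar multiple of $X^b$.

The element $Mx$ is good, because $M$ is homogeneous and $Y_p$ occurs in $x$. Among all expressions $f=\sum_ac_aX^a$ of good elements, choose one with the fewest nonzero coefficients.

We claim that $\chi_a=\chi_b$ whenever $c_a\ne0$. Suppose instead that $c_d\neq0$ and $\lambda:=\chi_d(u)\ne\chi_b(u)$ for some $d$ and $u$. By Lemma 1(a),

$$fX_u-\lambda X_uf=X_uf',\qquad\text{where } f'=\sum_ac_a\bigl(\chi_a(u)-\lambda\bigr)X^a.\tag{4}$$

Applying $\delta$ to (4) gives $\delta(f')\le\delta(f)$. Taking homogeneous components in (4) and cancelling $X_u$ shows that the component of $f'$ with the weight of $X^b$ is $\chi_b(u)-\lambda$ times that of $f$. Thus $f'$ is good. But its expression has fewer terms, since $X^d$ has disappeared. This contradiction proves the claim.

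By Lemma 1(b), each $a$ with $c_a\ne0$ agrees with $b$ on the inner cells. Since $b$ vanishes elsewhere, $a_v\ge b_v$ for all $v$. By Lemma 1(a), it follows that $f=X^br$ for some $r\in R$, and $r\ne0$ because $f\neq0$. Therefore

$$\delta(M)+\delta(Y_p)=\delta(X^b)\le\delta(f)\le\delta(M)+\delta(x).\qquad\square$$

## 5. Proof of the theorem

Let $\sigma$ be an automorphism of $R$.

**Step 1. For each border cell $p$, there is a cell $u$ with $\sigma(Y_p)\in\mathbb K+\mathbb KY_u$.**

The elements in which $Y_p$ does not occur form a proper subalgebra of $R$. The elements $\sigma^{-1}(Y_u)$ generate $R$, so $Y_p$ occurs in $x=\sigma^{-1}(Y_u)$ for some cell $u=(k,l)$.

Give $Y_{ij}$ the degree $1+\mathbf 1_{i\ne k}+\mathbf 1_{j\ne l}$. This is a function of $i$ plus a function of $j$, so it defines a grading of $R$. Let $\deg y$ be the highest degree of a nonzero component of $y$ in this grading. Since $R$ is a domain, $\delta=\deg\circ\,\sigma$ is a degree function. Proposition 2 gives

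$$\deg\sigma(Y_p)\le\deg\sigma(x)=\deg Y_u=1.$$

Every generator other than $Y_u$ has degree at least $2$. Hence $\sigma(Y_p)\in\mathbb K+\mathbb KY_u$.

**Step 2. The automorphism $\sigma$ permutes the generators up to scalars.**

Let $i<m$ and $j>1$. Then $(i,1)$ and $(m,j)$ are border cells, and

$$Y_{i1}Y_{mj}-Y_{mj}Y_{i1}=(q-q^{-1})Y_{ij}Y_{m1}.\tag{5}$$

By Step 1, $\sigma$ sends the left side to a scalar multiple of the commutator of two generators. So the nonzero product $\sigma(Y_{ij})\sigma(Y_{m1})$ is homogeneous of total degree $2$. Both factors are then homogeneous, and neither is a scalar. Hence each is a scalar multiple of a generator.

The remaining cells are $p=(i,1)$ with $i<m$ and $p=(m,j)$ with $j>1$. For these, Step 1 gives $\sigma(Y_p)=\alpha Y_u+\beta$ with $\alpha,\beta\in\mathbb K$. Apply $\sigma$ to $Y_pY_{m1}=q^{\pm1}Y_{m1}Y_p$ and compare the terms of total degree $1$. This gives $\beta=q^{\pm1}\beta$, so $\beta=0$.

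Thus $\sigma(Y_u)=\lambda_uY_{\pi(u)}$ for all cells $u$, with $\lambda_u\in\mathbb K^*$. The map $\pi$ is a permutation because $\sigma$ is injective.

**Step 3. The permutation and the scalars.**

By (1), (2) and (F1), the equation $Y_uY_v=qY_vY_u$ holds if and only if $u\to v$. So $\pi$ and $\pi^{-1}$ preserve the relation $\to$.

The rows and columns are exactly the maximal sets of cells in which any two distinct cells are joined by an arrow, so $\pi$ permutes these sets. It also fixes $(1,1)$, the only cell with no incoming arrow. Hence $\pi$ either preserves the first row and the first column, or exchanges them. In the second case $m=n$, and we replace $\sigma$ by $\tau\sigma$ to return to the first case.

Now $\pi$ fixes the first row and the first column pointwise, since $\to$ orders each of them totally. For $i,j>1$, the cell $(i,j)$ is the only $v$ with $(i,1)\to v$ and $(1,j)\to v$. So $\pi$ is the identity.

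Finally, apply $\sigma$ to $Y_{11}Y_{ij}-Y_{ij}Y_{11}=(q-q^{-1})Y_{1j}Y_{i1}$, where $i,j>1$. We obtain

$$\lambda_{ij}=\lambda_{i1}\cdot\frac{\lambda_{1j}}{\lambda_{11}},$$

and this holds trivially if $i=1$ or $j=1$. Hence $\sigma\in\mathcal H$.

We have shown that $\operatorname{Aut}R=\mathcal H$ if $m\ne n$, and that $\operatorname{Aut}R=\mathcal H\cup\tau\mathcal H$ if $m=n$. In the square case, $\tau$ has order $2$, normalizes $\mathcal H$ and does not belong to $\mathcal H$. Therefore $\operatorname{Aut}R=\mathcal H\rtimes\langle\tau\rangle$. $\blacksquare$
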